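# The exact space-time tradeoff for master equation dynamics, and its stability under errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A master equation that computes a function generally needs auxiliary "hidden" states and a sequence of distinct control stages, or "hidden timesteps". The tradeoff between these resources has been known only up to an undetermined term of one timestep, and only for error-free computation. Here we find the exact time cost of every function for every number of hidden states. The missing term is decided by whether the function splits into balanced parts, and evaluating it is NP-complete. We then allow errors, and count the intervals during which the rates are constant. An error probability of 1% on every input saves at most one timestep, however large the system or long the protocol. This saving can occur, but it disappears below an explicit error threshold.

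## Introduction

Stochastic thermodynamics usually models a small computing device as a continuous-time Markov chain with externally controlled rates. Such dynamics cannot produce every map from inputs to outputs. A two-state chain, for instance, cannot come close to exchanging its two states. The exchange becomes possible if the device has a third state and the controller acts in three stages.

Wolpert, Kolchinsky and Owen [1] turned this observation into a quantitative tradeoff. For a function $f$ on a finite set $\mathcal X$, they showed that the number of timesteps needed with $k$ hidden states is

$$
C_{\rm time}(f,k)=\left\lceil\frac{k+|\mathcal X|+\max[\operatorname{cycl}(f)-k,0]-\operatorname{fix}(f)}{k+|\mathcal X|-|\operatorname{img}(f)|}\right\rceil+b(f,k). \tag{1}
$$

Here $\operatorname{fix}$ counts fixed points, $\operatorname{cycl}$ counts isolated cycles (defined below), and $b(f,k)\in\{0,1\}$ was left undetermined. Related work has bounded the hidden states needed for noisy maps [2] and shown that quantum dynamics evades the tradeoff [3].

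The unknown term comes from semigroup theory, where the case $k=0$ asks for the shortest factorization of a map into idempotents. Iwahori [4] and Howie [5] solved the version in which each factor moves a single point. Saito [6] determined the unrestricted length to within one, and gave sufficient conditions for the smaller value. Products of two, three and four idempotents have also been characterized [7,8]. To our knowledge, no criterion covering all functions has been given.

A second limitation of Eq. (1) is that it assumes perfect accuracy. Ref. [1] lists the extension to finite error as an open direction. It is not obvious that the tradeoff should survive, since a fixed error budget might allow large savings in a large system.

We address both limitations. We give an exact expression for $C_{\rm time}(f,k)$, show that evaluating it is NP-hard, and prove that it is stable to within one timestep at an error level independent of $f$ and $k$.

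## Results

### Hidden states, timesteps and idempotents

Let $\mathcal X$ be a set of $n$ visible states, and let $\mathcal Y\supseteq\mathcal X$ contain $k$ further hidden states. Throughout, $f:\mathcal X\to\mathcal X$ is not the identity. A process on $\mathcal Y$ implements $f$ if it takes each $x\in\mathcal X$ to $f(x)$.

In Ref. [1], a timestep is an interval over which the set of possible transitions stays fixed, with infinitely fast rates allowed as a limit. The time cost $C_{\rm time}(f,k)$ is the least number of timesteps that implements $f$. The only result we need from that paper is the following, proved in its Methods section.

**Fact** [1]. $C_{\rm time}(f,k)$ is the least $\ell$ for which there are idempotent maps $e_1,\dots,e_\ell$ on $\mathcal Y$ (that is, $e_t\circ e_t=e_t$) such that $e_\ell\circ\cdots\circ e_1$ agrees with $f$ on $\mathcal X$.

Let $M=\{x:f(x)\ne x\}$ be the set of moved states. A *leaf* is a visible state with no preimage. A cycle of length at least two is *isolated* if each of its states has exactly one preimage. The *defect* and *gravity* of $f$ are

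$$
\delta=\delta(f)=n-|\operatorname{img}(f)|,\qquad g=g(f)=|M|+\operatorname{cycl}(f).
$$

Thus $\delta$ counts the leaves. We write $d=k+\delta$ for the number of states of $\mathcal Y$ that are not outputs. If $d=0$ then $f$ cannot be implemented, so we assume $d\ge1$.

### Splittings of a function

For $B\subseteq M$, let $f_B$ be the function that equals $f$ on $B$ and fixes all other states.

**Definition 1.** A *splitting* of $f$ is a partition of $M$ into nonempty parts $B_1,\dots,B_p$ such that every state of $M$ that has a preimage has one in its own part. We write $g_i=g(f_{B_i})$ and $\delta_i=\delta(f_{B_i})$.

In a splitting, $\delta_i$ is the number of leaves of $f$ in $B_i$, so $\sum_i\delta_i=\delta$. Also $g_i=|B_i|+c_i$, where $c_i$ counts the cycles of $f$ inside $B_i$ into which no other state of $B_i$ is mapped. Every isolated cycle of $f$ lies within one part, so $\sum_i g_i\ge g$.

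For a permutation, a splitting is just a grouping of the nontrivial cycles. A cycle of length $a$ contributes $a+1$ to the gravity of its group.

### The exact space-time tradeoff

Our first main result is as follows. Proofs not given here are in the Methods.

**Theorem 1.** Write $g=qd+\rho$ with integers $q\ge0$ and $1\le\rho\le d$. Then $C_{\rm time}(f,k)=q+1$ if there are a splitting of $f$ into exactly $\rho$ parts and integers $d_i\ge\delta_i$ such that

$$
\sum_{i=1}^{\rho}d_i=d,\qquad g_i=q\,d_i+1\quad(i=1,\dots,\rho). \tag{2}
$$

Otherwise $C_{\rm time}(f,k)=q+2$.

This determines $b(f,k)$ in every case. Physically, each part runs on its own $d_i$ spare states, in parallel with the others. Eq. (2) says that all parts finish together with no capacity to spare.

The tradeoff can also be inverted exactly.

**Corollary 2.** The least number of hidden states with which $f$ can be implemented in at most $\tau\ge2$ timesteps is

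$$
k_{\min}(f,\tau)=\min_{\text{splittings}}\ \sum_i\max\left(0,\left\lceil\frac{g_i-1}{\tau-1}\right\rceil-\delta_i\right).
$$

For symmetric functions the criterion reduces to arithmetic.

**Corollary 3.** Let $f$ be a permutation whose nontrivial cycles all have length $a$. Then $C_{\rm time}(f,k)=q+1$ if and only if $\gcd(q,a+1)=1$ and $\rho j\le k$, where $j$ is the least positive integer with $qj\equiv-1\pmod{a+1}$.

In general, however, the search over splittings cannot be replaced by an efficiently computable formula unless P = NP.

**Theorem 4.** Given the table of $f$ and the number $k$, deciding whether $b(f,k)=0$ is NP-complete. This remains true if $f$ must be a permutation, and also if $k$ must be zero. The time cost can be computed in time $n^{O(d)}$.

### Explicit examples

**Example 1.** Take six visible states and two hidden states. Let $f$ consist of two 3-cycles, and let $f'$ consist of a 2-cycle and a 4-cycle. Both have $g=8$, $q=3$ and $\rho=2$.

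The cycles of $f$ have gravities 4 and 4, which satisfy Eq. (2). Those of $f'$ have gravities 3 and 5, which do not. Hence $C_{\rm time}(f,2)=4$ and $C_{\rm time}(f',2)=5$, although the two functions agree in every quantity inside the ceiling of Eq. (1).

**Example 2.** A counter, $x\mapsto x+1 \bmod n$, has only the one-part splitting. Its time cost is therefore $\lceil n/k\rceil+1$ for every $k\ge1$.

Bitwise NOT consists of 2-cycles. By Corollary 3, its cost is $q+1$ exactly when either $q\equiv2\pmod3$, or $q\equiv1\pmod 3$ and $2\rho\le k$. For 32 bits and five hidden states, $\rho=4$ and $q\equiv1\pmod 3$, so $b(f,5)=1$.

### Implementations with errors

The original notion of a timestep gives no constraint once errors are allowed. Given a protocol with finite rates, add a tiny rate between every pair of states. The output barely changes, but every transition is now possible at all times, so the whole protocol counts as one timestep.

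We therefore count how many settings of the rates the controller uses in succession. This measure was discussed by Korzekwa and Lostaglio [3].

**Definition 2.** For $\epsilon>0$, the cost $C_\epsilon(f,k)$ is the least $\ell$ for which there are rate matrices $L_1,\dots,L_\ell$ on $\mathcal Y$ such that running each in turn for unit time takes every $x\in\mathcal X$ to $f(x)$ with probability at least $1-\epsilon$.

The rates are unrestricted, so fixing the durations loses nothing. The error $\epsilon$ refers to the whole protocol. Our second main result is the following.

**Theorem 5.** For every $f$ and $k$, and every $0<\epsilon\le1/100$,

$$
C_{\rm time}(f,k)-1\ \le\ \lceil g/d\rceil\ \le\ C_\epsilon(f,k)\ \le\ C_{\rm time}(f,k). \tag{3}
$$

If $\epsilon\le(2d+4)^{-3(d+1)}$, then $C_\epsilon(f,k)=C_{\rm time}(f,k)$.

In particular, a 1% error saves nothing whenever Eq. (2) can be satisfied. A 32-bit counter with four hidden states needs exactly $2^{30}+1$ timesteps, whether it must be perfect or only 99% reliable.

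The loss of one timestep in Eq. (3) cannot be removed at any fixed error level, because a long chain of hidden states can act as a clock (Supplementary Note 2).

## Discussion

We have shown that the space-time tradeoff has two layers. The leading value $\lceil g/d\rceil$ is a capacity bound: the function requires $g$ units of work, and a timestep supplies at most $d$. This bound is easy to compute and survives a constant error. The possible extra timestep comes from a packing obstruction. It is NP-hard to detect, and it can sometimes be avoided by accepting errors.

Neither bound assumes detailed balance or limits the entropy production. Dissipating more heat therefore cannot circumvent them.

Three questions remain.

1. We have not optimized the constant $1/100$. It cannot reach $1-1/e$, since jumping from $x$ to $f(x)$ at unit rate implements any $f$ in one timestep with at most that error.
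2. Our sufficient condition for $C_\epsilon=C_{\rm time}$ is independent of $n$ at fixed $d$, but it is exponentially small in $d\log d$. We do not know the true dependence on $d$.
3. Theorem 4 leaves open the complexity of deciding whether a fixed number of timesteps suffices.

## Methods

The argument has three stages.

1. We view a product of idempotents as the motion of tokens into empty states. An inequality for products of transpositions then gives a necessary condition for $\ell$ timesteps to suffice.
2. We construct a schedule whenever that condition holds.
3. For noisy dynamics, we replace each token by the set of states likely to lead to its output. We show that such a set cannot move without occupying extra states.

### Time cost and splittings

The first two stages prove the following criterion.

**Proposition 6.** For $\ell\ge1$, we have $C_{\rm time}(f,k)\le\ell$ if and only if there are a splitting and integers $d_i\ge\delta_i$ such that

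$$
\sum_i d_i=d,\qquad g_i\le(\ell-1)d_i+1\quad\text{for all } i. \tag{4}
$$

Note that Eq. (4) forces $d_i\ge1$. Indeed, if $\delta_i=0$ then $f_{B_i}$ is a nontrivial permutation, so $g_i\ge3$.

For necessity we use a classical inequality going back to Hurwitz (see [9]).

**Lemma 7.** Suppose $N$ transpositions, viewed as edges, form a connected graph on $V$ points, and their product has $\gamma$ cycles, counting fixed points. Then $N\ge V+\gamma-2$.

*Proof.* Multiply the transpositions one at a time, starting from the identity, which has $V$ cycles. Each changes the number of cycles by $\pm1$. Exactly $V-1$ of them join previously separate components of the graph, and each of these lowers the number of cycles. Hence $\gamma\le V-(V-1)+(N-V+1)$. ∎

*Proof of necessity in Proposition 6.* Suppose $e_\ell\circ\cdots\circ e_1$ implements $f$. For each $y\in\operatorname{img}(f)$ we choose a preimage $x_y$.

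- If $f(y)=y$, take $x_y=y$.
- Otherwise, start from any preimage $x$. If $e_1(x)$ is hidden, take $x_y=x$. If it is visible, take $x_y=e_1(x)$. By idempotence, this is a preimage of $y$ that $e_1$ fixes.

Put a token on each $x_y$ and let the maps $e_t$ carry the tokens. Call unoccupied states *holes*. Tokens never collide, since they end in different states.

If $e_t$ moves a token from $s$ to $s'\ne s$, then $e_t$ fixes $s'$, so $s'$ was a hole just before step $t$. The moves in one step are therefore disjoint transpositions $(s\ s')$, each exchanging a token with a hole. Let $\pi$ be the product of all these transpositions in temporal order. Then $\pi(x_y)=y$.

Regard the transpositions as edges on $\mathcal Y$. Let $\Omega$ be a connected component for which $B=\Omega\cap M$ is nonempty. If $y\in B\cap\operatorname{img}(f)$, then $x_y\in B$. These sets $B$ therefore form a splitting.

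Suppose $\Omega$ contains $\kappa$ hidden states and $\phi$ fixed points of $f$. The number of holes in $\Omega$ is constant in time, and at the end it equals

$$
\mu=\kappa+\delta(f_B).
$$

We have $\mu\ge1$, because a state of $B$ is either a leaf or the destination of a token that moves.

Each step makes at most $\mu$ moves in $\Omega$. In the first step, our choice of the $x_y$ ensures that only tokens starting at fixed points of $f$ can move to visible states. So the total number of moves in $\Omega$ satisfies

$$
N\le\kappa+\phi+(\ell-1)\mu .
$$

Next we count cycles of $\pi$ in $\Omega$. The $\phi$ fixed points of $f$ are fixed by $\pi$. Each isolated cycle of $f_B$ is a cycle of $\pi$, since its states have only one preimage in $B$. All these cycles lie in $\operatorname{img}(f)$, and since $\mu\ge1$ there is at least one more. Lemma 7 gives

$$
N\ge(|B|+\phi+\kappa)+(\phi+\operatorname{cycl}(f_B)+1)-2 .
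$$

Comparing the two bounds yields $g(f_B)\le(\ell-1)\mu+1$. The values of $\mu$ sum to at most $d$. Increasing one of them if necessary gives Eq. (4). ∎

### An optimal schedule

Consider any finite set of states, some occupied by tokens that have distinct destinations in the set. A *round* moves some tokens to distinct states that were holes before the round.

Draw an arrow from each misplaced token to its destination. The arrows form disjoint cycles and paths, and every path ends at a hole. A hole that ends no path is *free*; it is no token's destination. The *weight* $W$ is the number of misplaced tokens plus the number of cycles.

We use three kinds of move.

- **Advance** a path by moving its last token to its destination. This lowers $W$ by one.
- **Open** a cycle by moving one of its tokens to a free hole. The cycle becomes a path, which lowers $W$ by one.
- **Cut** a path by moving a token other than the first to a free hole. The tokens before it form a separate path, ending at the vacated state. This leaves $W$ unchanged.

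The cuts below play the role of job splitting in McNaughton's scheduling rule [10].

**Lemma 8.** Suppose there are $D$ holes, of which $h$ are blocked during the first round. If $\ell\ge1$ and $W+h\le(\ell-1)D+1$, then all tokens can reach their destinations in $\ell$ rounds.

*Proof.* We use induction on $\ell$. For $\ell=1$, either $W=0$, or $h=0$ and a single advance suffices.

Let $\ell\ge2$. In the first round, advance every path whose hole is unblocked. Use unblocked free holes to open as many cycles as possible, and let $\sigma$ be the number of unblocked free holes left over. The new weight $W'=W-(D-h-\sigma)$ satisfies

$$
W'\le(\ell-2)D+1+\sigma. \tag{5}
$$

If $\sigma=0$, the induction hypothesis applies. Otherwise no cycles remain, and we add cuts to the same round.

While $\sigma>0$ and some path has at least $\ell$ tokens, use a leftover hole to cut that path at its $\ell$th token. This token has not yet moved in this round. Indeed, any misplaced token that has moved occupies a formerly free hole, so it is the first token of its path.

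Set aside the resulting path of $\ell-1$ tokens together with its hole. It can be finished by $\ell-1$ advances. In the remaining system, $W'$ has fallen by $\ell-1$, while $D$ and $\sigma$ have each fallen by one. So Eq. (5) is preserved.

The procedure stops in one of two ways. If $\sigma=0$, the induction hypothesis applies to the remaining system. Otherwise every path has at most $\ell-1$ tokens, and advancing all paths in parallel finishes the task. ∎

*Proof of sufficiency in Proposition 6.* Give each part $B_i$ its own $d_i-\delta_i$ hidden states. For each $y\in B_i\cap\operatorname{img}(f)$, place a token with destination $y$ on a preimage $x_y\in B_i$.

If a cycle of $f$ inside $B_i$ is not isolated in $f_{B_i}$, choose $x_y$ off that cycle for one of its states $y$. The arrows in $B_i$ then form exactly $c_i$ cycles, so the weight is $g_i-\delta_i$.

This subsystem has $d_i$ holes. Block the $\delta_i$ visible ones in the first round. By Eq. (4) and Lemma 8, it can be solved in $\ell$ rounds. Run all subsystems in parallel, and keep a stationary token on each fixed point of $f$.

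Each round defines an idempotent $e_t$, which carries out the moves and fixes all other states. Modify $e_1$ so that it sends each initially unoccupied $x\in\mathcal X$ to the position of the token for $f(x)$ after round one. That position is either hidden or the starting state of a token that has not moved. It is therefore fixed by $e_1$, and $e_1$ remains idempotent.

After the first step, every input $x$ travels with the token for $f(x)$. Hence the product implements $f$. ∎

### Proofs of the exact results

*Proof of Theorem 1.* The one-part splitting satisfies Eq. (4) with $\ell=q+2$. Conversely, Eq. (4) and $d_i\ge1$ give $g\le\sum_ig_i\le\ell d$, so $\ell\ge q+1$. Eq. (2) clearly implies Eq. (4) with $\ell=q+1$.

It remains to derive Eq. (2) when the cost is $q+1$. Choose a solution of Eq. (4) with $\ell=q+1$ and the least number $p$ of parts. If $p=1$, then $g\le qd+1$, so $\rho=1$ and Eq. (2) holds.

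Suppose $p\ge2$. Merging two parts gives another splitting. An isolated cycle of $f_{B_i\cup B_j}$ lies in one of the two parts and is isolated there. Together with the minimality of $p$, this gives

$$
q(d_i+d_j)+2\le g(f_{B_i\cup B_j})\le g_i+g_j\le q(d_i+d_j)+2 .
$$

Equality holds throughout. Thus $g_i=qd_i+1$ for every $i$, and no merger destroys an isolated cycle.

If a cycle were isolated in $f_{B_i}$ but not in $f$, some state of another part $B_j$ would map into it. Merging $B_i$ with $B_j$ would then destroy its isolation, which is impossible. Hence $\sum_ig_i=g$, and $p=g-qd=\rho$. ∎

*Proof of Corollary 2.* In Eq. (4) with $\ell=\tau$, the least admissible $d_i$ is the larger of $\delta_i$ and $\lceil(g_i-1)/(\tau-1)\rceil$. Now use $k=\sum_i(d_i-\delta_i)$. ∎

*Proof of Corollary 3.* Here $d=k$, and each $g_i$ is a positive multiple of $a+1$. Eq. (2) forces $\gcd(q,a+1)=1$ and $d_i\ge j$, so $\rho j\le k$.

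Conversely, assume these conditions. Since $qk+\rho=g\equiv0\pmod{a+1}$, we have $k\equiv\rho j\pmod{a+1}$. Take $d_1=k-(\rho-1)j$ and $d_i=j$ for $i>1$. The numbers $qd_i+1$ are positive multiples of $a+1$ that sum to $g$, so the cycles can be grouped accordingly. ∎

*Proof of Theorem 4.* Let $\ell$ be the ceiling in Eq. (1). A solution of Eq. (4) certifies that $b(f,k)=0$, so the problem is in NP.

For hardness we use 3-PARTITION, which is NP-complete even with unary input [11]. An instance consists of integers $a_1,\dots,a_{3p}$, strictly between $T/4$ and $T/2$, with sum $pT$. It asks whether they can be divided into $p$ groups of sum $T$. After scaling, we may assume $a_i\ge3$.

Let $f$ be a permutation with cycles of lengths $a_i-1$, and let $k=p$. Then $g=pT$, $q=T-1$ and $\rho=p$, and the ceiling in Eq. (1) is $T$. Eq. (2) forces $d_i=1$ and $g_i=T$. So $b(f,k)=0$ exactly when the instance is solvable.

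For $k=0$, add to this permutation one fixed point and $p$ leaves mapped to it. Now $d=p$, $q=T$ and $\rho=p$, and the ceiling is $T+1$. Eq. (2) forces each part to contain one leaf, together with cycles of total gravity $T$. The same equivalence follows.

For the algorithm, consider the arrows $x\to f(x)$ with $x\in M$. At most $2\delta$ of them point to states with several preimages. Deleting these divides $M$ into the isolated cycles and at most $2\delta$ paths. In any splitting, each of these pieces lies within one part.

Enumerate the at most $d^{2\delta}$ assignments of paths to the $\rho\le d$ parts, keeping those that obey the preimage condition of Definition 1. For each, add the isolated cycles one at a time, recording all attainable vectors $(g_1,\dots,g_\rho)$. There are at most $(2n)^d$ such vectors, and each can be tested against Eq. (2). If $d>n$ and $q\ge1$, then $g\le 3n/2$ still gives $d<2n$; if $q=0$, Eq. (2) simply says that $f$ is idempotent. The running time is therefore $n^{O(d)}$. ∎

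### Proof of the finite-error bound

We now write distributions as row vectors and let transition matrices act on functions from the left. The analytic ingredient is the next lemma, proved in Supplementary Note 1.

**Lemma 9.** Let $P_u=e^{uL}$ for a rate matrix $L$ on $\mathcal Y$. Let $v:\mathcal Y\to[0,1]$, and suppose $S=\{s:v(s)<1/2\}$ has at most $K$ elements, where $K\ge1$. Let $A\subseteq\mathcal Y$ be nonempty, with

$$
P_1v\le\alpha\ \text{ on }A,\qquad P_1v\ge\beta\ \text{ outside }A,
$$

where $0<\alpha<\beta\le1/2$. Then $A\cap S\ne\varnothing$ in each of these cases:

1. $K=1$, $\alpha<1/4$ and $\beta>4\alpha+2\alpha/(1-4\alpha)$;
2. $K=2$ and $\beta>39\alpha$;
3. $\beta\ge4(K+1)^3\alpha$.

*Proof of Theorem 5.* The first inequality in Eq. (3) follows from Theorem 1. For the last, let $E$ be the matrix of an idempotent. Then $E-I$ is a rate matrix, and

$$
e^{\Lambda(E-I)}=E+e^{-\Lambda}(I-E)\to E\qquad(\Lambda\to\infty).
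$$

So any product of $\ell$ idempotents can be approximated arbitrarily well with $\ell$ rate matrices.

For the middle inequality, fix a protocol $L_1,\dots,L_\ell$ with error at most $\epsilon\le0.01$. For $y\in\operatorname{img}(f)$, let $v_t^y(s)$ be the probability of *not* ending in $y$, given the state $s$ after step $t$. Then $v^y_{t-1}=e^{L_t}v^y_t$. Define

$$
A_t^y=\{s:v_t^y(s)<1/2\}.
$$

These sets have three properties.

- For fixed $t$, they are disjoint.
- $A_0^y\cap\mathcal X=f^{-1}(y)$ and $A_\ell^y=\{y\}$.
- Each $A_t^y$ contains a state with $v_t^y\le\epsilon$, because $v_0^y(x)$ is an average of values of $v_t^y$.

In particular, $\sum_y(|A_t^y|-1)\le d$ for every $t$.

*Small consecutive sets overlap.* We claim that $A^y_{t-1}\cap A^y_t\neq\varnothing$ in each of the following situations. In each, we apply Lemma 9 with $L=L_t$ and $v=v_t^y$.

(a) $|A_t^y|=1$, and either $|A_{t-1}^y|=1$, or $t=1$ and $A_0^y\subseteq\mathcal X$. Use case 1 with $A=A_{t-1}^y$ and $(\alpha,\beta)=(0.01,0.5)$.

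(b) $|A_t^y|=2$ and $|A_{t-1}^y|=1$. Use case 2 with the same choices.

(c) $|A_t^y|=1$ and $|A_{t-1}^y|=2$. If $v_{t-1}^y\le0.07$ on both states of $A_{t-1}^y$, use case 1 with $A=A_{t-1}^y$ and $(\alpha,\beta)=(0.07,0.5)$. Otherwise, let $A$ consist of the state with $v_{t-1}^y\le0.01$, and use case 1 with $(\alpha,\beta)=(0.01,0.07)$.

For these choices, $4\alpha+2\alpha/(1-4\alpha)$ is below $0.061$ at $\alpha=0.01$ and below $0.475$ at $\alpha=0.07$, as required.

*Counting.* Define the load of $y$ by

$$
w_y=|A_0^y\setminus\mathcal X|+\sum_{t=1}^{\ell-1}(|A_t^y|-1).
$$

Disjointness gives

$$
\sum_y w_y\le k+(\ell-1)d=\ell d-\delta. \tag{6}
$$

If $w_y=0$, then (a) gives $A_0^y\supseteq A_1^y\supseteq\dots\supseteq A_\ell^y=\{y\}$, so $f(y)=y$. Hence each of the $|M|-\delta$ moved states in $\operatorname{img}(f)$ has load at least one.

Now suppose that every state $y$ of some isolated cycle has load exactly one. Since $y$ has a single preimage, exactly one of the sets $A_0^y,\dots,A_\ell^y$ has two elements, and the rest are singletons. Let $t(y)$ be the index of the two-element set.

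By (a)–(c), consecutive sets overlap. Therefore $A_t^y$ contains the preimage of $y$ for all $t\le t(y)$, and contains $y$ for all $t\ge t(y)$. Applying the first statement to $f(y)$ shows that $y\in A_t^{f(y)}$ for all $t\le t(f(y))$. Disjointness then forces

$$
t(f(y))<t(y),
$$

which cannot hold all the way around a cycle.

Each isolated cycle thus contains a state with load at least two. It follows that $\sum_yw_y\ge|M|-\delta+\operatorname{cycl}(f)=g-\delta$. With Eq. (6), this gives $\ell\ge g/d$.

*Equality at small error.* Suppose $\epsilon\le(2d+4)^{-3(d+1)}$, and put $R=4(d+2)^3$. Then $\epsilon R^{d+1}\le1/2$.

Each set $A_{t-1}^y$ has at most $d+1$ states, one of which has $v_{t-1}^y\le\epsilon$. So at least one of the $d+1$ open intervals $(\epsilon R^i,\epsilon R^{i+1})$, $0\le i\le d$, contains no value of $v_{t-1}^y$. Apply case 3 of Lemma 9 with

$$
K=d+1,\qquad\alpha=\epsilon R^i,\qquad\beta=R\alpha,\qquad A=\{s:v_{t-1}^y(s)\le\alpha\}.
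$$

This yields a state $s_t^y\in A_{t-1}^y\cap A_t^y$ for every $t$ and $y$.

Let $e_t$ send each set $A_{t-1}^y$ to $s_t^y$ and fix all remaining states. This map is idempotent, and it takes $A_{t-1}^y$ into $A_t^y$. So $e_\ell\circ\cdots\circ e_1$ implements $f$ exactly, and $C_{\rm time}(f,k)\le\ell$. ∎

## Supplementary Note 1: Proof of Lemma 9

Dimension-free constraints on a homogeneous chain go back to the return-probability inequalities of Blackwell and Freedman [12]. The loop-deletion step below is similar in spirit to the "steepest increase" property of phase-type distributions [13]. We use neither result.

Suppose $A\cap S=\varnothing$, so that $v\ge1/2$ on $A$. Put $\theta=K/(K+1)$. In case 1 we have $\alpha<1/4$, and in the other cases $\alpha\le1/64$. Since $\theta^K>1/e$, in every case

$$
\alpha<\theta^K/2. \tag{7}
$$

*Choosing a timescale.* Let $\lambda(u)$ be the spectral radius of the principal submatrix of $P_u$ on $A$. It is continuous in $u$, and $\lambda(0)=1$. By the Perron–Frobenius theorem for nonnegative matrices, for each $u$ there is a distribution $\nu$ supported on $A$ such that $\nu P_u=\lambda(u)\nu$ on $A$. Hence $\nu P_u\ge\lambda(u)\nu$ everywhere, and $\nu P_u$ has mass $1-\lambda(u)$ outside $A$.

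If $\lambda(1/K)\ge\theta$, the corresponding distribution satisfies

$$
\alpha\ge\nu P_1v\ge\theta^K\nu v\ge\theta^K/2,
$$

contradicting Eq. (7). So there is a $u\in(0,1/K)$ with $\lambda(u)=\theta$. Fix this $u$ and its $\nu$, and define

$$
G_j=\nu P_{1+(j-K)u}\,v\qquad(j=0,\dots,K+1).
$$

For $j\le K$, the semigroup property gives $G_K\ge\theta^{K-j}G_j$, and we know $G_K\le\alpha$. Also $G_{K+1}=(\nu P_u)(P_1v)$. Therefore

$$
G_j\le\theta^{\,j-K}\alpha\quad(j\le K),\qquad G_{K+1}\ge\frac{\beta}{K+1}. \tag{8}
$$

*Bounding the last term.* Let $Z_0,Z_1,\dots$ be the discrete-time chain with initial distribution $\nu P_{1-Ku}$ and transition matrix $Q=P_u$. Then $G_j=\mathbb E\,v(Z_j)$, and so $\Pr(Z_j\notin S)\le2G_j$.

If $Z_0,\dots,Z_K$ all lie in $S$, two of them coincide. For $0\le i<i'\le K$, deleting the loop between them gives

$$
\mathbb E\big[v(Z_{K+1});\,Z_i=Z_{i'}\big]
=\sum_s\Pr(Z_i=s)\,Q^{i'-i}(s,s)\,(Q^{K+1-i'}v)(s)
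\le G_{K+1-(i'-i)} .
$$

Exactly $j$ pairs have $K+1-(i'-i)=j$. A union bound thus gives

$$
G_{K+1}\le\sum_{j=0}^K(j+2)G_j .
$$

Combining this with Eq. (8),

$$
\beta\le R_K\,\alpha,\qquad R_K=(K+1)\sum_{j=0}^K(j+2)\,\theta^{\,j-K}.
$$

We have $R_2=39$, and $R_K\le e(K+1)^2(K+4)/2<4(K+1)^3$. This contradicts cases 2 and 3.

In case 1, Eq. (8) gives $G_0\le2\alpha$ and $G_1\le\alpha$. So $\Pr(Z_0\in S)\ge1-4\alpha>0$, and $S$ consists of a single state $s$. Since $G_1\ge\Pr(Z_0=s)\,(Qv)(s)$, we obtain

$$
\frac\beta2\le G_2\le\Pr(Z_1\ne s)+(Qv)(s)\le2\alpha+\frac{\alpha}{1-4\alpha}.
$$

This contradicts case 1. ∎

## Supplementary Note 2: Errors can save one timestep

Let $\mathcal X=\{1,2,3\}$, with $f(1)=2$ and $f(2)=f(3)=3$. This function is not idempotent and has $g=2$, so $C_{\rm time}(f,k)=2$ for every $k$. We show that $C_\epsilon(f,k)=1$ for any fixed $0<\epsilon\le1/100$ once $k$ is large. The construction uses the standard Erlang approximation to a fixed delay.

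Put $\Lambda=\ln(1/\epsilon)$ and $\eta=\epsilon/(4\Lambda)$. Make state 3 absorbing, and let state 2 jump to state 3 at rate $\Lambda$. Inputs 2 and 3 then have error at most $\epsilon$ at time 1.

Connect state 1 to state 2 through all $k$ hidden states in series, giving each of the $k+1$ jumps the rate $(k+1)/(1-\eta)$. The arrival time at state 2 has mean $1-\eta$ and variance at most $1/(k+1)$.

If $k+1\ge2/(\epsilon\eta^2)$, Chebyshev's inequality shows that the arrival time lies in $[1-2\eta,1]$ with probability at least $1-\epsilon/2$. In that event, the chance of leaving state 2 before time 1 is at most $2\eta\Lambda=\epsilon/2$. Input 1 therefore also has error at most $\epsilon$.
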